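\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=black,citecolor=black,urlcolor=black}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SmIm}{\mathrm{SmIm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of Royden's theorem \\ in calibrated geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Iliashenko--Karigiannis--Madnick showed that, on a $\phi$-saturated calibrated manifold, $R_\phi$-hyperbolicity, $K_\phi$-hyperbolicity, and evenness of the family of Smith immersions from the $k$-ball are equivalent. Their proof passes through a Schwarz lemma that rests on the regularity theory of $p$-harmonic maps. We give a short, self-contained proof in which that theory is replaced by Stokes' theorem, the arithmetic-geometric mean inequality, and two integrations in one variable. The constant in the resulting Schwarz lemma depends only on $k$, and the form $\phi$ need not be closed.
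\end{abstract}

\tableofcontents

\section{Introduction}

Cauchy's estimate bounds the derivative of a holomorphic function in terms of the size of its image. It is the source of Montel's theorem on normal families. It is also the analytic input in the following characterization of hyperbolic complex manifolds.

\begin{thm}[Royden for complex manifolds~\cite{Royden}] \label{thm:classical}
For a complex manifold $X$, three conditions are equivalent: the Kobayashi pseudo-distance separates points; the Kobayashi--Royden pseudometric locally dominates a Hermitian metric; the holomorphic maps from the unit disk to $X$ form an even family.
\end{thm}

In calibrated geometry, holomorphic disks are replaced by Smith immersions, which are weakly conformal parametrizations of calibrated submanifolds. Broder--Iliashenko--Madnick~\cite{BIM} built a theory of hyperbolicity on these maps, and Iliashenko--Karigiannis--Madnick~\cite{IKM} extended Theorem~\ref{thm:classical} to it. The difficulty is to find a substitute for Cauchy's estimate. Our purpose is to show that calculus provides one.

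\subsection{Main results}

Let $(X,g)$ be a Riemannian manifold and let $\phi\in\Omega^k(X)$ have comass at most one. We call $(X,g,\phi)$ \emph{semi-calibrated}; every calibrated manifold is an example. Write $\SmIm(B^k,X)$ for the set of Smith immersions from the unit $k$-ball, and $d_\phi$ for the pseudo-distance that they define. The remaining terms are recalled in $\S$\ref{sec:prelim}. For calibrations, the next two statements are~\cite[Theorem~1.2 and Corollary~1.3]{IKM}.

\begin{thm}[Royden for semi-calibrated manifolds] \label{thm:Royden}
For a $\phi$-saturated semi-calibrated manifold $(X,g,\phi)$, conditions \emph{(1)} to \emph{(5)} are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]\setlength\itemsep{-0.5mm}
\item $X$ is $R_\phi$-hyperbolic.
\item $X$ is $K_\phi$-hyperbolic.
\item $X$ is $K_\phi$-hyperbolic, and the topology of $d_\phi$ is the manifold topology.
\item $X$ is $K_\phi$-hyperbolic, and $\SmIm(B^k,X)$ is pointwise equicontinuous for $d_\phi$.
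\item The family $\SmIm(B^k,X)$ is even.
\end{enumerate}
The implication \emph{(5)} $\implies$ \emph{(1)} holds without saturation.
\end{thm}

\begin{cor}[Montel for compact semi-calibrated manifolds] \label{cor:Montel}
If $X$ is compact and $\phi$-saturated, then conditions \emph{(1)} to \emph{(5)} hold exactly when $\SmIm(B^k,X)$ is pre-compact in $C^0(B^k,X)$.
\end{cor}

The substitute for Cauchy's estimate is as follows. It contains~\cite[Theorem~1.4]{IKM}, where the constant is allowed to depend on the geometry of $X$ near $p$.

\begin{thm}[Schwarz lemma] \label{thm:Schwarz}
Each point $p$ of a semi-calibrated manifold $(X,g,\phi)$ admits a radius $R_0>0$ such that, whenever $0<R\leq R_0$ and $\delta>0$, every Smith immersion $f\colon B_\delta\to B_R(p)$ obeys
\[
\|df_0\|\leq 2^{2k+3}\,\frac{R}{\delta}.
\]
\end{thm}

The proof in~\cite{IKM} begins with the theorem that Smith immersions are $k$-harmonic when $d\phi=0$. A Caccioppoli estimate then makes the energy small. A piece of $X$ is doubled and isometrically embedded in euclidean space, so that the small-energy gradient estimate of Duzaar--Fuchs~\cite{DF} for $p$-harmonic maps can be applied. Most of the work lies in that cited estimate, which concerns a degenerate elliptic system.

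We use none of these steps. For a constant form on $\R^n$, let $S(r)$ and $E(r)$ be the averages of $\|df\|^k$ over the sphere and the ball of radius $r$, and let $P(r)$ be the average of $S$ over $[0,r]$. Stokes' theorem yields the \emph{linear} inequality
\[
kE\leq P+(k-1)S.
\]
This says precisely that $P-E$ is non-increasing, so $P\leq E$. Substituting back gives $E\leq S$, which says precisely that $E$ is non-decreasing. Hence $\|df_0\|^k\leq E(r)$. The argument tolerates an error of order $r$, and so it applies on a manifold once $g$ and $\phi$ are frozen at a well-chosen point.

\begin{rmk}[Earlier work]
For constant calibrations on $\R^n$, the monotonicity of $E$ is known; see Ikonen--Pankka~\cite[$\S$4]{IP} and Ikonen~\cite[Lemma~3.1]{Ikonen}. There it is deduced from Almgren's sharp isoperimetric inequality for integral currents~\cite{Almgren}. The radial average $P$ is what allows us to avoid that theorem. Cheng--Karigiannis--Madnick~\cite[Theorem~4.9]{CKM} proved a mean value inequality in the associative case, without closedness, by the method of~\cite{DF}.

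For compact calibrated $X$, Ikonen--Pim~\cite[Theorem~1.3]{IkonenPim} show that $R_\phi$- and $K_\phi$-hyperbolicity are both equivalent to a Brody-type condition, which we do not treat. They use a Marty-type theorem and a rescaling principle based on isoperimetric inequalities for currents. Both~\cite{IKM} and~\cite{IkonenPim} report related unpublished work of Broder--Hegarty--Hudecek, which we have not seen.
\end{rmk}

\begin{rmk}[Sources of the method]
Applying Stokes' theorem to the radial primitive of a constant form is the classical cone comparison. The difference $E-P$ was suggested by the boundary-adjusted energy of Weiss~\cite{Weiss}, and by the use of Almgren's frequency to obtain Lipschitz bounds in Gromov--Schoen~\cite{GS}. The choice of base point in $\S$\ref{sub:Schwarz} is the familiar device of Zalcman~\cite{Zalcman} and Brody~\cite{Brody}, also known as the Heinz trick~\cite[$\S$4.3]{MS}. Freezing coefficients is standard for semi-calibrated currents; see~\cite{PR}. The topological arguments in $\S$\ref{sub:hyp} and $\S$\ref{sec:Royden} follow~\cite{Royden,BIM,IKM}, and are included to make the proof complete.
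\end{rmk}

\subsection{Organization, notation, and conventions}

Section~\ref{sec:prelim} collects the definitions and their immediate consequences. All of the analysis is in $\S$\ref{sec:MVI}, which ends with the proof of Theorem~\ref{thm:Schwarz}. Theorem~\ref{thm:Royden} and Corollary~\ref{cor:Montel} are deduced in $\S$\ref{sec:Royden}. No result from the references is used in the proofs.

\medskip
\noindent\textbf{Notation and conventions:}
\begin{itemize}
\item Manifolds are smooth and connected, and $2\leq k\leq n=\dim X$.
\item $B_r\subset\R^k$ is the open euclidean ball of radius $r$ about $0$, and $B^k=B_1$. The average of a function $h$ over $\partial B_r$ is written $\langle h\rangle_r$.
\item For $p\in X$, the sets $B_r(p)$ and $\partial B_r(p)$ are the open ball and the sphere for the Riemannian distance $\dist_g$. When $r$ is small, $\partial B_r(p)$ is compact and non-empty.
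\item $\|\cdot\|$ is the operator norm, and $C^0(B^k,X)$ has the compact-open topology.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

\subsection{Smith immersions}

A $k$-form $\phi$ has \emph{comass at most one} if $|\phi(v_1,\dots,v_k)|\leq|v_1|\cdots|v_k|$ for all vectors $v_1,\dots,v_k$ at a common point. The calibrations of Harvey--Lawson~\cite{HL} are closed forms with this property. From now on, $(X,g,\phi)$ is semi-calibrated.

\begin{defn}
A $C^1$ map $f$ from an oriented Riemannian $k$-manifold $(\Sigma,g_\Sigma)$ to $X$ is a \emph{Smith immersion} if
\begin{equation} \label{eq:Smith}
f^*g=\lambda^2g_\Sigma \qquad\text{and}\qquad f^*\phi=\lambda^k\,\vol_\Sigma
\end{equation}
for a function $\lambda\geq0$. Necessarily $\lambda=\|df\|$, so $\lambda$ is continuous.
\end{defn}

A conformal change of $g_\Sigma$ only rescales $\lambda$. In particular, the flat metric $g_0$ and the Poincar\'e metric $(1-|x|^2)^{-2}g_0$ used in~\cite{IKM} give the same set $\SmIm(B^k,X)$, and the same value of $\|df_0\|$.

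\begin{conv}
Open subsets of $\R^k$ carry the flat metric. We use freely that~\eqref{eq:Smith} is preserved by precomposition with $x\mapsto x_0+tQx$, where $t>0$ and $Q\in\SO(k)$.
\end{conv}

\subsection{Hyperbolicity in calibrated geometry} \label{sub:hyp}

\begin{defn}[\cite{BIM,IKM}]
For $v\in T_pX$, set
\[
K_X(v)=\inf\{a>0 : f(0)=p \text{ and } df_0(e_1)=v/a \text{ for some } f\in\SmIm(B^k,X)\},
\]
with $\inf\varnothing=\infty$. The $\phi$-length of a piecewise $C^1$ path $\gamma$ is $L_\phi(\gamma)=\int^*K_X(\gamma'(t))\,dt$. Here the upper integral $\int^*$ is the infimum of the integrals of all measurable majorants. Let $d_\phi(p,q)$ be the infimum of $L_\phi$ over such paths from $p$ to $q$. Then $X$ is called:
\begin{itemize}
\item \emph{$R_\phi$-hyperbolic} if each point has a neighborhood over which $K_X(v)\geq c|v|$ for some $c>0$;
\item \emph{$K_\phi$-hyperbolic} if $d_\phi(p,q)>0$ whenever $p\neq q$;
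\item \emph{$\phi$-saturated} if, for each $p\in X$, we have $K_X(v)\to0$ as $v\to0_p$ in $TX$.
\end{itemize}
\end{defn}

\begin{defn}
A family $\mathcal F\subset C^0(B^k,X)$ is:
\begin{itemize}
\item \emph{pointwise equicontinuous} for a metric $d$ on $X$ if $\sup_{f\in\mathcal F}d(f(x),f(z))\to0$ as $x\to z$, for each $z\in B^k$;
\item \emph{even} if, given $z\in B^k$, $p\in X$, and a neighborhood $U$ of $p$, one can find neighborhoods $V$ of $z$ and $W\subset U$ of $p$ so that $f\in\mathcal F$ and $f(z)\in W$ imply $f(V)\subset U$.
\end{itemize}
\end{defn}

\begin{lem}[Basic properties of $d_\phi$] \label{lem:basic} ${}$
\begin{enumerate}[(a)]
\item $d_\phi$ is a pseudo-distance with values in $[0,\infty]$.
\item If $f\in\SmIm(B^k,X)$ and $|x|,|y|\leq r<1$, then $d_\phi(f(x),f(y))\leq|x-y|/(1-r)$.
\item If $X$ is $\phi$-saturated, then $d_\phi$ is finite and continuous.
\end{enumerate}
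\end{lem}

\begin{proof} ${}$
\begin{enumerate}[(a)]
\item Constant maps give $K_X(0_p)=0$, and the definition gives $K_X(tv)=tK_X(v)$ for $t>0$. Precomposing with a rotation that sends $e_1$ to $-e_1$ gives $K_X(-v)=K_X(v)$. Hence $L_\phi$ vanishes on constant paths and is invariant under affine reparametrization, including reversal. It is additive under concatenation, because majorants can be chosen separately on adjacent intervals.

\item Let $|z|\leq r$, let $\xi\in\R^k$ be a unit vector, and pick $Q\in\SO(k)$ with $Qe_1=\xi$. The map $w\mapsto f(z+(1-r)Qw)$ belongs to $\SmIm(B^k,X)$, so $K_X(df_z\xi)\leq1/(1-r)$. Integrate along the segment from $x$ to $y$.

\item Given $p$, choose $r>0$ so that $K_X(v)\leq1$ for all $v$ over $B_r(p)$ with $|v|\leq r$. By homogeneity, $K_X(v)\leq|v|/r$ for all $v$ over $B_r(p)$. Paths from $p$ of length less than $r$ stay in this ball, so
\[
d_\phi(p,q)\leq\dist_g(p,q)/r \qquad\text{for } q\in B_r(p).
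\]
Thus the classes of the equivalence relation $d_\phi<\infty$ are open, and $d_\phi$ is finite by connectedness. The same bound and the triangle inequality give continuity. \qedhere
\end{enumerate}
\end{proof}

\section{A mean value inequality and its application} \label{sec:MVI}

We first prove an estimate for maps into euclidean space that nearly satisfy the Smith equations. In $\S$\ref{sub:Schwarz}, we apply it in a coordinate chart of $X$.

\subsection{A mean value inequality from Stokes' theorem}

\begin{prop}[Mean value inequality] \label{prop:MVI}
Give $\R^n$ any inner product, and let $\omega$ be a constant $k$-form of comass at most one. Let $u$ be a $C^1$ map from a neighborhood of $\overline{B_1}$ to $\R^n$ with $u(0)=0$. Put $\mu=\|du\|$ and $J=\omega(\partial_1u,\dots,\partial_ku)$, and suppose that for some $\varepsilon\geq0$,
\begin{equation} \label{eq:almost}
\mu(x)^k\leq J(x)+\varepsilon|x| \qquad\text{on } \overline{B_1}.
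\end{equation}
Then
\[
\mu(0)^k\;\leq\;\frac{1}{|B_1|}\int_{B_1}\mu^k+4k\varepsilon\;\leq\;\big\langle|u|\,\mu^{k-1}\big\rangle_1+(4k+1)\varepsilon.
\]
\end{prop}

\begin{proof}
For $0<r\leq1$, define
\[
S(r)=\langle\mu^k\rangle_r,\qquad
E(r)=\frac{1}{|B_r|}\int_{B_r}\mu^k=\frac{k}{r^k}\int_0^rt^{k-1}S(t)\,dt,\qquad
P(r)=\frac1r\int_0^rS(t)\,dt.
\]
Since $\mu$ is continuous, all three tend to $\mu(0)^k$ as $r\to0$, and
\begin{equation} \label{eq:derivatives}
rE'=k(S-E),\qquad rP'=S-P.
\end{equation}

The form $\alpha_y=\frac1k\,\omega(y,\cdot,\dots,\cdot)$ on $\R^n$ satisfies $d\alpha=\omega$. By Stokes' theorem and the comass bound,
\[
\int_{B_r}J=\int_{\partial B_r}u^*\alpha\leq\frac1k\int_{\partial B_r}|u|\,\mu^{k-1}.
\]
(The equality involves only $u$ and $du$, so it extends from smooth maps to $C^1$ maps by approximation.) Divide by $|B_r|=\frac rk|\partial B_r|$ and use~\eqref{eq:almost} to get
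\begin{equation} \label{eq:Stokes}
E(r)\leq\frac1r\big\langle|u|\,\mu^{k-1}\big\rangle_r+\varepsilon r.
\end{equation}
At $r=1$, this is the second of the asserted inequalities.

For a unit vector $\theta$, we have $|u(r\theta)|\leq\int_0^r\mu(t\theta)\,dt$. The arithmetic-geometric mean inequality $kab^{k-1}\leq a^k+(k-1)b^k$ therefore gives
\[
k\,|u(r\theta)|\,\mu(r\theta)^{k-1}\leq\int_0^r\mu(t\theta)^k\,dt+(k-1)\,r\,\mu(r\theta)^k.
\]
Averaging over $\theta$ and inserting the result in~\eqref{eq:Stokes}, we obtain
\begin{equation} \label{eq:linear}
kE\leq P+(k-1)S+k\varepsilon r.
\end{equation}

We use~\eqref{eq:linear} twice. First, together with~\eqref{eq:derivatives}, it gives
\[
r(P-E)'=kE-P-(k-1)S\leq k\varepsilon r.
\]
Since $P-E\to0$ as $r\to0$, it follows that $P\leq E+k\varepsilon r$. Second, substituting this bound into~\eqref{eq:linear} gives $(k-1)(E-S)\leq2k\varepsilon r$, and so
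\[
E'=\frac kr(S-E)\geq-\frac{2k^2}{k-1}\,\varepsilon\geq-4k\varepsilon.
\]
Integration over $(0,1]$ yields $\mu(0)^k\leq E(1)+4k\varepsilon$.
\end{proof}

\subsection{The Schwarz lemma} \label{sub:Schwarz}

If $\|df_0\|$ were too large, then after recentering and rescaling we would have a Lipschitz map with very small image whose derivative at the origin has norm one. Proposition~\ref{prop:MVI} rules this out.

\begin{proof}[Proof of Theorem~\ref{thm:Schwarz}]
\emph{Step 1: Choice of $R_0$.} Use a chart to identify a neighborhood of $p$ with an open subset of $\R^n$. Each point $q$ of the chart then defines a norm $|\cdot|_q$ on $\R^n$, coming from $g_q$, and a constant form $\phi_q$. The coefficients of $g$ and $\phi$ are locally Lipschitz. Hence there are $R_0,A>0$ such that $B_{R_0}(p)$ lies in the chart and, for all $q,y\in B_{R_0}(p)$ and all $v,v_i\in\R^n$,
\begin{align}
|v|_q&\leq2|v|_y, \label{eq:rough}\\
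|v|_q^k&\leq\big(1+A|y-q|_q\big)\,|v|_y^k, \label{eq:freeze-g}\\
|(\phi_y-\phi_q)(v_1,\dots,v_k)|&\leq A|y-q|_q\,|v_1|_y\cdots|v_k|_y. \label{eq:freeze-phi}
\end{align}
For $0<R\leq R_0$, put
\[
\rho=2^{2k+1}R,\qquad\varepsilon=2^{k+3}A\rho.
\]
Decrease $R_0$, keeping $A$ fixed, so that $(4k+1)\varepsilon<\frac12$ for all such $R$. Any two points $q,y\in B_R(p)$ are joined within $B_R(p)$ by a path of $g$-length less than $2R$, so~\eqref{eq:rough} gives
\begin{equation} \label{eq:diam}
|y-q|_q\leq4R.
\end{equation}

\emph{Step 2: Choice of base point.} Let $f\colon B_\delta\to B_R(p)$ be a Smith immersion, with $\lambda=\|df\|$. The claim is that $\delta\lambda(0)\leq4\rho$, so suppose that $\delta\lambda(0)>4\rho$. Let $x_0$ maximize $(\frac\delta2-|x|)\lambda(x)$ on $\overline{B_{\delta/2}}$, and write $\lambda_0=\lambda(x_0)$ and $2s=\frac\delta2-|x_0|$. Comparison with $x=0$ shows that $s\lambda_0>\rho$. If $|x-x_0|\leq s$, then $\frac\delta2-|x|\geq s$, and maximality gives $\lambda(x)\leq2\lambda_0$.

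Since $\rho/\lambda_0<s$, we may define, on a neighborhood of $\overline{B_1}$,
\[
F(x)=f\Big(x_0+\frac{\rho}{\lambda_0}x\Big),\qquad q=F(0),\qquad u=\frac{F-q}{\rho},\qquad
\ell(x)=\frac{1}{\lambda_0}\,\lambda\Big(x_0+\frac{\rho}{\lambda_0}x\Big).
\]
Then $\ell(0)=1$ and $\ell\leq2$, and the Smith equations become
\begin{equation} \label{eq:rescaled}
|du_x\xi|_{F(x)}=\ell(x)|\xi| \quad(\xi\in\R^k),\qquad
\phi_{F(x)}(\partial_1u,\dots,\partial_ku)=\ell(x)^k.
\end{equation}

\emph{Step 3: Freezing at $q$.} Equip $\R^n$ with the inner product $g_q$ and the form $\omega=\phi_q$, and define $\mu$ and $J$ as in Proposition~\ref{prop:MVI}. By~\eqref{eq:rescaled}, \eqref{eq:rough}, and~\eqref{eq:diam},
\[
\mu(0)=1,\qquad\mu\leq4,\qquad|u|_q\leq4R/\rho=2^{1-2k}.
\]
The bound on $\mu$ also gives $|F(x)-q|_q=\rho|u(x)|_q\leq4\rho|x|$. Now take $y=F(x)$ in~\eqref{eq:freeze-g} and~\eqref{eq:freeze-phi}. In view of~\eqref{eq:rescaled}, we find
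\[
\mu^k\leq(1+4A\rho|x|)\,\ell^k,\qquad J\geq(1-4A\rho|x|)\,\ell^k.
\]
As $\ell\leq2$, subtraction gives $\mu^k-J\leq2^{k+3}A\rho|x|=\varepsilon|x|$. Proposition~\ref{prop:MVI} therefore applies, and it yields the contradiction
\[
1=\mu(0)^k\leq2^{1-2k}\cdot4^{k-1}+(4k+1)\varepsilon<\tfrac12+\tfrac12. \qedhere
\]
\end{proof}

\begin{rmk}
The regularity of $g$ and $\phi$ entered only through~\eqref{eq:rough}--\eqref{eq:freeze-phi}. Thus Theorem~\ref{thm:Schwarz} remains true when both are merely locally Lipschitz.
\end{rmk}

\section{Royden's theorem in calibrated geometry} \label{sec:Royden}

What remains is point-set topology.

\subsection{Equivalence of hyperbolicity notions}

\begin{proof}[Proof of Theorem~\ref{thm:Royden}]
A path from $p$ to a point outside $B_r(p)$ meets $\partial B_r(p)$. We call its portion up to the first meeting the \emph{initial arc}. This arc has $g$-length at least $r$.
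\begin{itemize}
\item $(1)\implies(2)$. Let $q\neq p$. Choose $c>0$ and $0<r<\dist_g(p,q)$ so that $K_X(v)\geq c|v|$ over $B_{2r}(p)$. The initial arc of any path from $p$ to $q$ has $\phi$-length at least $cr$. Hence $d_\phi(p,q)\geq cr>0$.

\item $(2)\implies(3)$. By Lemma~\ref{lem:basic}(a) and (c), $d_\phi$ is a continuous metric, so its open balls are open in $X$. Conversely, fix $p$ and a small $r>0$. On the compact set $\partial B_r(p)$, the function $d_\phi(p,\cdot)$ has a minimum $m>0$. Every initial arc has $\phi$-length at least $m$, so $B_r(p)$ contains the open $d_\phi$-ball of radius $m$ about $p$.

\item $(3)\implies(4)$. Apply Lemma~\ref{lem:basic}(b).

\item $(4)\implies(5)$. Condition (4) includes (2), so $d_\phi$ induces the manifold topology. Given $z$, $p$, and $U$, choose $\eta>0$ so that $U$ contains the open $d_\phi$-ball of radius $2\eta$ about $p$. Let $W$ be the concentric ball of radius $\eta$. By equicontinuity, $z$ has a neighborhood $V$ such that $d_\phi(f(x),f(z))<\eta$ for all $x\in V$ and $f\in\SmIm(B^k,X)$. Then $f(z)\in W$ forces $f(V)\subset U$.

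\item $(5)\implies(1)$. Fix $p$, and let $R_0$ be given by Theorem~\ref{thm:Schwarz}. Evenness at $z=0$ provides $\delta\in(0,1)$ and a neighborhood $W$ of $p$ such that $f(B_\delta)\subset B_{R_0}(p)$ for all $f\in\SmIm(B^k,X)$ with $f(0)\in W$. If such an $f$ has $df_0(e_1)=v/a$, then Theorem~\ref{thm:Schwarz} gives $|v|/a\leq2^{2k+3}R_0/\delta$. Taking the infimum over $a$, we conclude that
\[
K_X(v)\geq\frac{\delta}{2^{2k+3}R_0}\,|v|\qquad\text{for all } v\in TW.
\]
Saturation played no role in this implication. \qedhere
\end{itemize}
\end{proof}

\subsection{The compact case}

\begin{proof}[Proof of Corollary~\ref{cor:Montel}]
If (3) and (4) hold, then $\SmIm(B^k,X)$ is a pointwise equicontinuous family of maps into the compact metric space $(X,d_\phi)$. It is pre-compact by the Arzel\`a--Ascoli theorem. Conversely, the same theorem shows that a pre-compact family is pointwise equicontinuous for $\dist_g$. The argument for $(4)\implies(5)$, with $\dist_g$ in place of $d_\phi$, then gives (5).
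\end{proof}

\begin{rmk}
The Kiernan-type theorem on $\phi$-tautness~\cite[Theorem~1.6]{IKM} depends on $p$-harmonic theory only through the implication $(5)\implies(1)$. The proof above therefore removes that dependence as well.
\end{rmk}

\end{document}
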